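# STABLE OUTCOMES IN INFINITE DYNAMIC GAMES

Claude

*Autonomous unpublished manuscript*

An outcome of a dynamic game is *stable* if it can be approximated by nearly sequentially rational play no matter how the players explain unexpected moves. Such outcomes are known to exist in finite games. It is shown here that they exist in the regular projective games of Myerson and Reny, where types, actions and signals may range over a continuum, and also with an infinite horizon. A single outcome withstands both small trembles and small probabilities of commitment types. If every infinite-valued variable is either private or immediately announced by the player who chooses it, these perturbations may have arbitrary positive continuous densities. In other games, an equicontinuity condition is imposed in the remaining variables. Stable outcomes satisfy forward induction in continuous signaling games. They may fail to exist if nature's density is allowed to approach zero continuously.

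## 1 Introduction

A sequential equilibrium (Kreps and Wilson 1982) needs the support of only one theory of how deviations come about, and the analyst is free to pick that theory. Milchtaich (2026) proposes to remove this freedom. His agnostic sequential equilibrium is a strategy profile that is sequentially rational under all consistent beliefs, and its definition is designed to apply also with a continuum of actions. However, it often fails to exist, and its set-valued extension, which always exists, need not determine an outcome. This leaves a basic question. Does a dynamic game with a continuum of actions have a *definite* prediction that does not depend on the choice of off-path theory?

For finite games the answer is known, and it is obtained by fixing the outcome while letting off-path behavior vary with the theory. Kohlberg and Mertens (1986) show that, with generic payoffs, some outcome survives all small perturbations of the strategies. Dilmé (2024) dispenses with genericity by allowing a vanishing tolerance in the optimality requirement.

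The general existence theorems for infinite dynamic games (Myerson and Reny 2020; Greinecker et al. 2026) provide a solution that is supported by *some* perturbations. Stronger refinements have been studied for infinite normal-form games (Simon and Stinchcombe 1995), and Manelli (1997) proves the existence of equilibria passing the never-a-weak-best-response test in a class of infinite signaling games. I know of no earlier general existence theorem for stable outcomes in infinite multi-stage games. Theorem 2 below is such a theorem.

It is not enough to take a limit of stable outcomes of finite approximations. Each of these outcomes tolerates perturbations up to a size that depends on the grid, whereas an arbitrarily small perturbation of the infinite game may treat arbitrarily close actions quite differently. A price offer may signal a strong type while a nearby offer signals a weak one. What is needed is a tolerance that does not shrink as more and more observably distinct copies of each action are added.

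Section 2 defines stability and relates it to agnostic sequential equilibrium. Section 3 establishes the required uniform tolerance. The result there does not mention trembles: it covers every continuous method of evaluating actions that is nearly correct on the path of play. Section 4 proves existence, Section 5 derives forward induction, and Section 6 shows that the regularity assumption on nature cannot simply be dropped.

Throughout, there are finitely many players and payoffs lie in $[-1,1]$. The set of Borel probability measures on a compact metric space $A$ is denoted $\Delta(A)$ and carries the Prokhorov metric, under which it is compact. In Section 3, where all sets are finite, the $\ell_1$ distance is used instead.

## 2 Perturbations and Stable Outcomes

At each date $t=1,\dots,T$, where $T\le\infty$, a single mover $\iota(t)$, who is a player or nature, chooses an element of $A_t=\prod_{j\in J_t}A^j$. The $J_t$ are disjoint finite sets of *coordinates*, and each $A^j$ is a nonempty compact metric space. Player $i$'s payoff $u_i$ is continuous on the set of plays $A=\prod_tA_t$, with the product topology.

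A player moving at $t$ observes a set $O_t$ of earlier coordinates, so his information sets are the points of $S_t=\prod_{j\in O_t}A^j$. Recall is perfect: if the same player moves at $t$ and at $r>t$, then $O_t\cup J_t\subseteq O_r$. Simultaneous moves are represented by consecutive moves that are not observed in between.

Nature's move at $t$ has a continuous density $f_t(a_1,\dots,a_t)$ with respect to a product $\rho_t=\bigotimes_{j\in J_t}\rho^j$ of probability measures with full support. The set where $f_t>0$ is assumed to be closed. This holds, for example, if $f_t$ is everywhere positive or the game is finite. For finite $T$, these are the *regular projective games* of Myerson and Reny (2020), written with one mover per date. The same name is used here for $T=\infty$. An information set is *possible* if it is consistent with some history at which all of nature's densities are positive.

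A *perturbation* $\xi$ specifies the following.

(i) For each coordinate chosen by a player, a probability measure $\rho^j$ with full support. Products of the measures $\rho^j$ are denoted $\rho$, or $\rho_t$ for the coordinates in $J_t$.

(ii) For each date $t$ at which a player moves, a continuous function $g_t:S_t\times A_t\to(0,\infty)$ such that $\gamma_t(s):=\int g_t(s,\cdot)\,d\rho_t<1$. This is the density of involuntary moves.

(iii) For each player $i$, a probability $c_i\in[0,1)$ of being secretly replaced by an automaton, independently of the other players. At each of $i$'s dates, the automaton draws its action from a continuous probability density $\tau_t:S_t\times A_t\to(0,\infty)$.

The *size* of $\xi$ is the supremum of all the numbers $\gamma_t(s)$ and $c_i$. A perturbation with all $c_i=0$ is a *tremble*. Automata correspond to the normal-form perturbations of Kohlberg and Mertens. They allow one deviation to be read as evidence of others.

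A *profile under* $\xi$ consists of bounded Borel functions $\beta_t\ge g_t$ with $\int\beta_t(s,\cdot)\,d\rho_t=1$, which describe the behavior of players who are not automata. Its *outcome* is the resulting element of $\Delta(A)$. At every possible information set, Bayes' formula for densities determines a belief about the history and about which opponents are automata. Let $Q_t(s,a)$ be the expected payoff of player $i=\iota(t)$, under this belief, from choosing $a$ at $s$ and following $\beta$ afterwards. For finite $T$,

$$Q_t(s,a)=\frac{\int u_iF\,d\rho}{\int F\,d\rho},\tag{1}$$

where the integrals are over the coordinates outside $O_t\cup J_t$, the other coordinates are held at $(s,a)$, and

$$F=\prod_{\iota(r)=\text{nature}}f_r\ \cdot\ \prod_{k\ne i}\Big[(1-c_k)\prod_{\iota(r)=k}\beta_r+c_k\prod_{\iota(r)=k}\tau_r\Big]\ \cdot\prod_{r>t,\ \iota(r)=i}\beta_r .$$

**Definition 1** A profile $\beta$ under $\xi$ is an *$\epsilon$-equilibrium* of $\xi$ if, at every possible information set $s\in S_t$ and for all $a,a'\in A_t$,

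$$\beta_t(s,a)>g_t(s,a)\quad\text{implies}\quad Q_t(s,a)\ge Q_t(s,a')-\epsilon .$$

The requirement applies to every voluntarily chosen action, so players cannot mask the perturbation by adding mistakes of their own. If $T$ is finite and $\xi$ is a tremble of size $\delta$, a deviation at a single date gains at most $\epsilon+2\delta$. Summing over dates, no continuation strategy gains more than $T(\epsilon+2\delta)$ at any possible information set.

Agnostic sequential equilibrium can be described in these terms. For a behavior strategy profile $x$ in a finite game and a tremble $\xi$, let $x^\xi$ be the profile in which the players follow $x$ whenever they do not tremble.

**Proposition 1** In a finite game, $x$ is an agnostic sequential equilibrium if and only if, for every $\epsilon>0$, $x^\xi$ is an $\epsilon$-equilibrium of $\xi$ for all sufficiently small trembles $\xi$.

*Proof.* Let $x_n\to x$ be completely mixed. If $\delta_n\to0$ slowly enough, the probabilities $x_n-(1-\delta_n)x$ are eventually positive and define trembles $\xi_n$ of size $\delta_n$ with $x^{\xi_n}=x_n$. Hence the limits of the beliefs generated by $x^\xi$, as $\xi$ vanishes, are exactly the belief systems fully consistent with $x$. By compactness, the stated condition means that no single deviation is profitable under any of these systems. The assertion now follows from the one-deviation property (Hendon et al. 1996) and from Theorem 2 of Milchtaich (2026), by which $x$ is an agnostic sequential equilibrium exactly when it is sequentially rational under all fully consistent belief systems. ∎

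Stability asks for one outcome, rather than one strategy profile, that serves for all perturbations.

Call a coordinate *private* if at most one player ever chooses or observes it. Call it *announced* if it is chosen by a player and observed at every later date at which a player moves. A coordinate $j$ is *exceptional* if $A^j$ is infinite and $j$ is neither private nor announced. Examples are a continuous public shock and the first of two simultaneous continuous moves that are later revealed.

A family $\mathcal T$ of perturbations is *admissible* if its log-densities are equicontinuous in the exceptional coordinates. That is, for every $t$ and $\lambda>0$ there is $\eta>0$ such that, for every member of $\mathcal T$, moving only exceptional coordinates, each by at most $\eta$, changes $\log g_t$ and $\log\tau_t$ by at most $\lambda$. Neither the measures $\rho^j$ nor the dependence on the other coordinates is restricted.

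**Definition 2** A distribution $\omega\in\Delta(A)$ is a *stable outcome* if, for every admissible family $\mathcal T$ and every $\epsilon>0$, there is $\delta>0$ such that every $\xi\in\mathcal T$ of size at most $\delta$ has an $\epsilon$-equilibrium whose outcome is within $\epsilon$ of $\omega$.

If there are no exceptional coordinates, the family of *all* perturbations is admissible. This is the case in signaling games, in alternating-offer bargaining with private valuations on both sides, and in games with hidden actions and private noisy signals. It is also the case in finite games, where restricting Definition 2 to trembles gives Dilmé's (2024) sequential stability.

A stable outcome is a limit of outcomes of profiles, and it need not itself be induced by one. This cannot be avoided, as even continuous signaling games may have no exact sequential equilibrium (Manelli 1996).

## 3 Finite Games with Many Announcements

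Let $G$ be a finite game of the above form, with coordinate sets $X^j$, set of plays $X$, and transition probabilities $p_t$ for nature. A *refinement* of $G$ replaces each announced $X^j$ by a finite set $Y^j$, together with a map $\kappa$ of $Y^j$ onto $X^j$. For the other coordinates, $Y^j=X^j$ and $\kappa$ is the identity. Players choose and observe elements of the sets $Y^j$, but payoffs and nature's probabilities depend on a play $y\in Y$ only through $\kappa(y)$.

**Notation** In a refinement, $\Sigma$ is the polytope of behavior strategy profiles, and $\mathbb P_\sigma$ is the distribution of $y$ under $\sigma\in\Sigma$. For a date $t$ at which a player moves, $z_t=(y_{O_t},y_t)$ is the information set together with the action. A *public history* $h$ lists the announced coordinates of $y$ before some date. If $\mathbb P_\sigma(h)>0$, then $o_h\in\Delta(X)$ is the distribution of $\kappa(y)$ given $h$. The *outcome* of $\sigma$ is $o_\emptyset$.

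A *valuation* $q$ assigns a number $q_t(\sigma,z)\in[-1,1]$ to every value $z$ of every $z_t$, continuously in $\sigma$. It is *$\delta$-accurate* if

$$\mathbb E_\sigma\Big|\,q_t(\sigma,z_t)-\mathbb E_\sigma[u_{\iota(t)}\mid z_t]\,\Big|\le\delta\qquad\text{for all }\sigma\text{ and }t.\tag{2}$$

Apart from continuity, nothing is required off the path of $\sigma$. An *$\epsilon$-solution* of $q$ is a profile $\sigma$ that, at every information set, uses only actions that come within $\epsilon$ of maximizing $q_t(\sigma,\cdot)$ there.

The aim is to confine the outcomes of suitable solutions to a neighborhood of one finite set, the same for all refinements. Generic finiteness for a fixed game tree is due to Kreps and Wilson (1982), and Park (1997) proves it for sender-receiver cheap-talk games. The construction below combines semialgebraic methods, as in Blume and Zame (1994), with the representation of a round of talk as a convex combination, as in Aumann and Hart (2003). To distinguish between copies of an action, it adds to each action's value a small bonus that depends on the conditional outcomes before and after the announcement.

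Define sets $E_t\subseteq\Delta(X)$ backwards, starting from $E_{T+1}=\Delta(X)$. A distribution and its marginals are denoted by the same letter. If nature moves at $t$, let

$$E_t=\{o\in E_{t+1}:\ o(x_{\le t})=o(x_{<t})\,p_t(x_t\mid x_{<t})\text{ for all }x_{\le t}\}.\tag{3}$$

Suppose that player $i$ moves at $t$. For each of his information sets $s$ and actions $a$ at that date in $G$, take a polynomial $\pi^t_{s,a}$ on $\mathbb R^X\times\mathbb R^X$, the bonus. Given $o\in\Delta(X)$ and numbers $U(s)\in[-2,2]$, let $B(o,U)$ be the set of all $e\in E_{t+1}$ such that, for all $s$ and $a$,

$$e(x_{<t},a)\,o(s)=o(x_{<t})\,e(s,a)\qquad\text{for all }x_{<t}\text{ in }s,\tag{4}$$

$$\Phi_{s,a}(o,U,e):=e(s,a)\big[U(s)-\pi^t_{s,a}(o,e)\big]-\sum_{x\text{ through }(s,a)}e(x)u_i(x)=0.\tag{5}$$

Condition (4) says that the move conveys only what the mover knows. Condition (5) says that every action used at $s$ is worth $U(s)$, bonus included. Let

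$$E_t=\{o\in\Delta(X):\ o\in\operatorname{conv}B(o,U)\text{ for some }U\}.\tag{6}$$

**Lemma 1** For every $\epsilon>0$, the bonuses can be chosen with absolute value at most $\epsilon/2$ on $\Delta(X)^2$ and so that $E_1$ is finite.

*Proof.* Put $N=|X|$. By Carathéodory's theorem, $N$ points suffice in (6). Thus each $E_t$ is a projection of a compact semialgebraic set, and so is itself compact and semialgebraic. The following facts about semialgebraic sets and maps will be used (Bochnak et al. 1998, Sections 2.8 and 9.3).

- A map does not raise dimension.
- If all its fibers have dimension at most $d$, the dimension of its domain exceeds that of its target by at most $d$.
- If it maps a set of dimension at most $d+k$ into $\mathbb R^k$, its fibers over a dense subset of $\mathbb R^k$ have dimension at most $d$.

The bonuses are chosen backwards so that *only finitely many elements of $E_t$ have any given marginal on $X_{<t}$*. For $t=1$, this is the assertion. The property is trivial for $t=T+1$, and by (3) it passes from $t+1$ to $t$ when nature moves. Suppose that it holds for $t+1$ and a player moves at $t$.

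A *configuration* consists of the following data:

- at most $N$ distinct points $e_l\in E_{t+1}$, with positive weights $\alpha_l$ summing to 1, such that each $e_l$ satisfies (4) with $o=\sum_l\alpha_le_l$;
- a number $U(s)$ for each $s$ with $o(s)>0$.

Its *pattern* is $L=\{(l,s,a):e_l(s,a)>0\}$. There are finitely many patterns, and each determines the set $S^+=\{s:o(s)>0\}$.

Fix $L$ and the marginal $\mu$ of $o$ on $X_{<t}$. The $|L|$ positive numbers $\alpha_le_l(s,a)$ satisfy the $|S^+|$ independent equations

$$\sum_{l,a}\alpha_le_l(s,a)=\mu(s),\qquad s\in S^+.$$

These numbers determine each $\alpha_l$ and, by (4), the marginal of each $e_l$ on $X_{\le t}$. By the induction hypothesis, they therefore determine the $e_l$ up to finitely many possibilities. As $U$ has $|S^+|$ entries, the configurations with the given $L$ and $\mu$ form a set of dimension at most $|L|$.

Now consider $N$-tuples of configurations with given patterns $L^1,\dots,L^N$, a common but unspecified marginal $\mu$, and distinct averages $o^1,\dots,o^N$. They form a semialgebraic set $C$ with

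$$\dim C\le N-1+\sum_n|L^n|.$$

Let $\Pi$ be the vector space of all families $(\pi^t_{s,a})_{s,a}$ of polynomials of degree at most $N^2$. For a given element of $C$, condition (5) prescribes the value of $\pi^t_{s,a}(o^n,e^n_l)$ for each $n$ and each $(l,s,a)\in L^n$. The points $(o^n,e^n_l)$ are distinct and there are at most $N^2$ of them. By polynomial interpolation, these are $\sum_n|L^n|$ independent affine conditions on $\Pi$. Hence the subset of $C\times\Pi$ on which (5) holds has dimension at most $N-1+\dim\Pi$.

Take the union of these subsets over all choices of patterns, and project it to $\Pi$. There are arbitrarily small elements of $\Pi$ whose fiber has dimension at most $N-1$. Choose one of them. Then the $N$-tuples of distinct elements of $E_t$ with a common marginal form a set of dimension at most $N-1$. If infinitely many elements of $E_t$ had the same marginal, they would form a semialgebraic set of positive dimension, and their $N$-tuples with distinct entries would form a set of dimension at least $N$. This is a contradiction. ∎

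Fix such bonuses. Consider a refinement, a profile $\sigma$, and functions $U_t$ from the information sets at the players' dates to $[-2,2]$. For a play $y$ of positive probability, let $h$ and $m$ be its announcements before $t$ and at $t$, and let $(s,a)=\kappa(z_t)$. Define the *error*

$$d_t(y)=\Big|\,U_t(y_{O_t})-\pi^t_{s,a}(o_h,o_{hm})-\mathbb E_\sigma[u_{\iota(t)}\mid z_t]\,\Big|,$$

with $d_t=0$ at nature's dates.

**Lemma 2** For every $\eta>0$ there is $\delta>0$, independent of the refinement, $\sigma$ and $(U_t)$, such that if $\mathbb E_\sigma\sum_td_t\le\delta$, then the outcome of $\sigma$ is within $\eta$ of $E_1$.

*Proof.* The following more general claim is proved backwards in $t$. For every $\eta>0$ there is $\delta>0$ such that, for any public history $h$ before $t$ that has positive probability,

$$\mathbb E_\sigma\Big[\sum_{r\ge t}d_r\,\Big|\,h\Big]\le\delta\quad\text{implies}\quad\operatorname{dist}(o_h,E_t)\le\eta .$$

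The claim is trivial for $T+1$. Suppose that it holds for $t+1$ but not for $t$. Then there is a sequence of refinements, profiles, functions $(U_r)$ and histories $h_n$ for which the conditional expectation tends to 0 while $o_{h_n}\to o\notin E_t$.

If nature moves at $t$, then $h_n$ is also a public history before $t+1$, so $o\in E_{t+1}$. Every $o_{h_n}$ satisfies the equations in (3), and hence $o\in E_t$, a contradiction.

Suppose that a player moves at $t$. The history $h_n$ and an information set $s$ of $G$ consistent with it determine an information set of the refinement. Let $U^n(s)$ be the value of $U_t$ there, and put $U^n(s)=0$ for all other $s$. Let $\Lambda_n\in\Delta(\Delta(X))$ be the distribution of $o_{h_nm}$ given $h_n$. Its mean is $o_{h_n}$. Passing to a subsequence, $U^n\to U$ and $\Lambda_n\to\Lambda$, where $\Lambda$ has mean $o$.

By Markov's inequality and the induction hypothesis, $\Lambda$ is supported on $E_{t+1}$. Given $h_n$, the mover's randomization depends on $x_{<t}$ only through $s$, so every $e=o_{h_nm}$ satisfies (4) with $o_{h_n}$ in place of $o$. Finally,

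$$\int\sum_{s,a}|\Phi_{s,a}(o_{h_n},U^n,e)|\,\Lambda_n(de)=\mathbb E[d_t\mid h_n]\to0 .$$

As (4) and (5) are polynomial conditions, both hold for $\Lambda$-almost every $e$ in the limit. Thus $\Lambda$ is supported on the compact set $B(o,U)$, and its mean $o$ lies in the convex hull of that set. Again, $o\in E_t$. ∎

The last step is the familiar use of the fixed-point index to select among finitely many outcomes (see Ritzberger 1994).

**Theorem 1** For every finite game $G$ and $\epsilon\in(0,1)$, there are a finite set $E\subseteq\Delta(X)$ and a number $\delta>0$ with the following property. For every refinement of $G$ there is $e\in E$ such that every $\delta$-accurate valuation has an $\epsilon$-solution whose outcome is within $\epsilon$ of $e$.

*Proof.* Let $E=E_1$ be given by Lemma 1. Choose $\eta\in(0,\epsilon/2)$ so that distinct points of $E$ are more than $4\eta$ apart. Choose $\delta$ so that $2T\delta$ is small enough for Lemma 2.

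Fix a refinement. For a $\delta$-accurate valuation $q$, and with $h,m,s,a$ read from $z$ as above, let

$$V_t(\sigma,z)=q_t(\sigma,z)+\min\Big\{1,\frac{|Y|\,\mathbb P_\sigma(hm)}{\delta}\Big\}\,\pi^t_{s,a}(o_h,o_{hm}).$$

The second term is taken to be 0 if $\mathbb P_\sigma(hm)=0$. The function $V$ is continuous. Let $\Psi_q(\sigma)$ be the Euclidean projection of $\sigma+V(\sigma,\cdot)$ on $\Sigma$. A fixed point of $\Psi_q$ uses only maximizers of $V$ at each information set, so it is an $\epsilon$-solution of $q$.

At a fixed point, let $U_t$ be the maximum of $V_t$ at each information set. The histories $hm$ with probability below $\delta/|Y|$ have total probability at most $\delta$. Together with (2), this gives $\mathbb E_\sigma d_t\le2\delta$. By Lemma 2, every fixed point lies in one of the disjoint, relatively open sets

$$W_e=\{\sigma\in\Sigma:\ \|o_\emptyset-e\|<2\eta\},\qquad e\in E.$$

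The fixed-point index of a continuous self-map of a polytope is additive, has total value 1, vanishes on sets without fixed points, and is preserved by homotopies with no fixed points on the boundary of the set (Granas and Dugundji 2003). The $\delta$-accurate valuations form a convex set. Therefore the index of $\Psi_q$ on $W_e$ is the same for all of them. These indices sum to 1, so one of them is nonzero. The corresponding set $W_e$ contains a fixed point of $\Psi_q$ for every $q$. ∎

## 4 Existence of Stable Outcomes

The passage to infinite games uses two grids. A coarse grid, of the kind used by Myerson and Reny (2020), approximates the payoffs and nature's moves. It is chosen first and determines $\delta$. A fine grid for the announced coordinates is chosen afterwards, to fit the perturbations. Theorem 1 is what makes this order of choice possible.

**Lemma 3** In a regular projective game, for every admissible family $\mathcal T$ and $\epsilon>0$ there are $\omega\in\Delta(A)$ and $\delta>0$ such that every $\xi\in\mathcal T$ of size at most $\delta$ has an $\epsilon$-equilibrium whose outcome is within $\epsilon$ of $\omega$.

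*Proof.* Suppose first that $T$ is finite, and give $A$ the maximum metric. Let $\lambda\in(0,1)$. Below, $O(\lambda)$ denotes a quantity bounded in absolute value by $\lambda$ times a constant that depends only on $T$. It will suffice to take $\lambda$ small relative to $\epsilon$.

*The coarse grid.* Choose $\eta\in(0,\lambda)$ such that:

- moving each coordinate by at most $2\eta$ changes each $u_i$ by at most $\lambda$, and each $f_t$ by a factor between $e^{-\lambda}$ and $e^\lambda$;
- moving only the exceptional coordinates by at most $2\eta$ changes $\log g_t$ and $\log\tau_t$ by at most $\lambda$, throughout $\mathcal T$.

The requirement on $f_t$ can be met because $\{f_t=0\}$ and $\{f_t>0\}$ are disjoint compact sets and $\log f_t$ is uniformly continuous on the latter.

Let $X^j$ be a finite $\eta$-dense subset of $A^j$, equal to $A^j$ if that set is finite. Let $\kappa$ be a coordinatewise Borel map to nearest points of these sets. Define a finite game $G$ on $X$ by keeping the payoffs and the sets $O_t$, and putting

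$$p_t(x_t\mid x_{<t})=\frac{f_t(x_{\le t})\,\rho_t(\kappa^{-1}(x_t))}{Z_t(x_{<t})}.$$

The normalizing constant $Z_t$ lies between $e^{-\lambda}$ and $e^\lambda$. Apply Theorem 1 to $G$ with tolerance $\lambda$, obtaining $E$ and $\delta'$, and set

$$\delta=\min\{\delta'/(8T),\ 1-e^{-\lambda}\}.$$

*The fine grid.* Suppose that, with this $\delta$, no element of $E$ can serve as $\omega$. For each $e\in E$, choose a perturbation $\xi^e\in\mathcal T$ of size at most $\delta$ that shows this.

For each announced $j$, enlarge $X^j$ to a finite set $Y^j\subseteq A^j$, and put $Y^j=X^j$ for the other coordinates. Let $a\mapsto[a]$ be a coordinatewise Borel map to nearest points of the sets $Y^j$, equal to $\kappa$ on the unannounced coordinates. Its fibers are called *cells*. Every cell has nonempty interior, and hence positive $\rho$-measure under every perturbation. Cells have diameter at most $2\eta$, and $\kappa[a]$ is within $2\eta$ of $a$. As $E$ is finite, the sets $Y^j$ can be chosen so that moving the announced coordinates within a cell changes $\log g_t$ and $\log\tau_t$ by at most $\lambda$ for every $\xi^e$.

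The sets $Y^j$, with the restriction of $\kappa$, form a refinement of $G$. Let $e\in E$ be the point that Theorem 1 provides for it, and let $\xi=\xi^e$. For $\sigma\in\Sigma$, let $\bar\sigma_t(s,a)$ be $\sigma_t([a]\mid[s])$ divided by the $\rho_t$-measure of the cell of $a$. Define a profile under $\xi$ by

$$\beta_t(s,a)=g_t(s,a)+(1-\gamma_t(s))\,\bar\sigma_t(s,a).\tag{7}$$

*Values are nearly constant on cells.* Let player $i$ move at $t$. By the choice of $\eta$, the information sets in a cell are either all possible or all impossible. Consider the first case. Since $\beta_r\ge(1-\delta)\bar\sigma_r$, replacing $i$'s own later factors $\beta_r$ in (1) by $\bar\sigma_r$ changes $Q_t$ by at most $2T\delta=O(\lambda)$.

After this replacement, move $(s,a)$ within its cell. All the functions $\bar\sigma_r$ are unchanged. The payoff and the logarithms of nature's nonzero factors change by at most $\lambda$. A coordinate of $(s,a)$ that enters another player's factor is not private, so it is finite, announced or exceptional. Hence that player's $\log g_r$ and $\log\tau_r$ change by at most $2\lambda$. As $e^{-\lambda}\le1-\gamma_r\le1$, the same holds for $\log\beta_r$. Thus $F$ changes pointwise by a factor between $e^{-2T\lambda}$ and $e^{2T\lambda}$. It follows that $Q_t$ varies by $O(\lambda)$ on the cell, however unlikely the cell is.

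*An accurate valuation.* Let $P^i$ be the distribution of plays under (7), given that $i$ is not an automaton. Let $\hat P^i$ be defined in the same way, but with each of nature's densities $f_r(a_{\le r})$ replaced by $f_r(\kappa[a_{\le r}])/Z_r(\kappa[a_{<r}])$. For a cell $z$ of $S_t\times A_t$ with possible information sets, put

$$q_t(\sigma,z)=\mathbb E_{\hat P^i}\big[u_i(\kappa[a])\ \big|\ z\big],$$

where $a$ now denotes the whole play. Put $q_t=0$ on the other cells. The conditioning event has positive probability for every $\sigma$, and $q_t$ is a ratio of polynomials in $\sigma$. Hence $q$ is a valuation.

The densities of $P^i$ and $\hat P^i$ agree up to a factor of at most $e^{2T\lambda}$. So $q_t(\sigma,z)$ is within $O(\lambda)$ of $\mathbb E_{P^i}[u_i\mid z]$, which is an average of $Q_t$ over $z$. By the previous step,

$$Q_t(s,a)=q_t\big(\sigma,([s],[a])\big)+O(\lambda)\tag{8}$$

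for every possible $s$ and every action $a$.

Let $\hat{\mathbb P}$ be the distribution of the play's cell under $\hat P^i$. Discarding the terms that involve a tremble or an automaton gives $\hat{\mathbb P}\ge(1-2T\delta)\,\mathbb P_\sigma$, so $\|\hat{\mathbb P}-\mathbb P_\sigma\|_1\le4T\delta$. The left-hand side of (2) equals

$$\sum_z\Big|\sum_{y\text{ through }z}\mathbb P_\sigma(y)\big(q_t(\sigma,z)-u_i(\kappa(y))\big)\Big|.$$

This expression vanishes if $\mathbb P_\sigma$ is replaced by $\hat{\mathbb P}$. It is therefore at most $8T\delta\le\delta'$, and $q$ is $\delta'$-accurate.

*Conclusion.* By Theorem 1, $q$ has a $\lambda$-solution $\sigma$ whose outcome is within $\lambda$ of $e$. In the corresponding profile (7), $\beta_t(s,a)>g_t(s,a)$ only if $\sigma_t([a]\mid[s])>0$. By (8), this profile is an $O(\lambda)$-equilibrium of $\xi^e$. The comparisons just made also show that, under it, the distribution of the play's cell is within $O(\lambda)$ of $\mathbb P_\sigma$. As $\kappa[a]$ is within $2\lambda$ of $a$, its outcome is within $O(\lambda)$ of $e$. For small $\lambda$, this contradicts the choice of $\xi^e$.

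*Infinite horizon.* By compactness and continuity, there is a date $T'$ such that plays agreeing up to $T'$ are within $\epsilon/4$ of each other, both in distance and in payoffs. Truncate the game at $T'$ by appending a fixed tail to every history. Truncation creates no exceptional coordinates, so the truncated family is admissible. Apply the finite-horizon result, with a tolerance below $\epsilon/2$ that also guarantees distance at most $\epsilon/2$ in $\Delta(A)$.

Extend each resulting profile arbitrarily to a profile under $\xi$. Up to date $T'$, the values $Q_t$ change by at most $\epsilon/4$. After that date, every action is $\epsilon/4$-optimal. The outcome moves by at most $\epsilon/4$. ∎

**Theorem 2** Every regular projective game, with finite or infinite horizon, has a stable outcome.

In particular, suppose that every infinite coordinate is private or announced. Then there is $\omega\in\Delta(A)$ such that, for every $\epsilon>0$, all perturbations of sufficiently small size have an $\epsilon$-equilibrium whose outcome is within $\epsilon$ of $\omega$.

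*Proof.* Let $K(\mathcal T,\epsilon)$ be the set of all $\omega$ that satisfy the conclusion of Lemma 3 for some $\delta$. This set is nonempty, and it can only shrink when $\mathcal T$ grows or $\epsilon$ decreases. A finite union of admissible families is admissible, so the closures of these sets have the finite intersection property. As $\Delta(A)$ is compact, they have a common point. A point in the closure of $K(\mathcal T,\epsilon/2)$ belongs to $K(\mathcal T,\epsilon)$, so the common point is stable. ∎

## 5 Forward Induction

The tolerance in Definition 1 does not deprive stability of its selective power. Consider a continuous signaling game. Nature draws a type $\theta\in\Theta$ from a prior $\rho$ with full support. Player 1 observes it and sends $m\in M$. Player 2 observes $m$ and chooses $b\in B$. The three sets are compact metric spaces, and no coordinate is exceptional.

The next result extends to these games the condition that characterizes stable outcomes in generic finite signaling games (Banks and Sobel 1987; Cho and Kreps 1987). Player 2 may start from any hypothesis $\psi$ about who sent a message, and revises it only in favor of types who lose nothing by sending that message.

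**Proposition 2** Let $\omega$ be a stable outcome of a continuous signaling game. Then $\mathbb E_\omega[u_1\mid\theta]$ has a continuous version $U$. For every $m\in M$ and $\psi\in\Delta(\Theta)$, there are $\alpha\in[0,1]$, $\chi\in\Delta(\Theta)$ and $\nu\in\Delta(B)$ such that:

(i) $\nu$ is a best response to $m$ under the belief $\alpha\psi+(1-\alpha)\chi$;

(ii) $u_1(\theta,m,\nu)\le U(\theta)$ for all $\theta$;

(iii) if $\alpha<1$, equality holds in (ii) on the support of $\chi$.

*Proof.* As $\rho$ has full support, there are positive continuous probability densities $\psi_n$ with $\psi_n\rho\to\psi$. Take trembles in which player 1's density is a constant multiple of $\psi_n(\theta)$, with sizes $\delta_n\to0$ so small that there are $(1/n)$-equilibria with outcomes converging to $\omega$.

In the $n$th of these, let $U_n(\theta)$ be the supremum of the values of type $\theta$'s messages. The functions $U_n$ inherit a common modulus of continuity from $u_1$, so along a subsequence they converge uniformly to some $U$. Type $\theta$'s payoff is within $1/n+2\delta_n$ of $U_n(\theta)$. Hence $\int\varphi(\theta)u_1\,d\omega=\int\varphi U\,d\rho$ for every continuous $\varphi$. Thus $U$ is a continuous version of the conditional expectation. By full support it is the only one, so it does not depend on $m$ or $\psi$.

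Player 2's belief at $m$ has the form $\alpha_n\psi_n\rho+(1-\alpha_n)\chi_n$, where the second term comes from voluntary play. His mixed action $\nu_n$ at $m$ is within $1/n+2\delta_n$ of optimal. Moreover, $u_1(\cdot,m,\nu_n)\le U_n$, and if $\alpha_n<1$, the difference is at most $1/n$ almost everywhere under $\chi_n$. Pass to a subsequence along which $(\alpha_n,\chi_n,\nu_n)$ converges. The functions $u_1(\cdot,m,\nu_n)$ then converge uniformly, and (i)–(iii) follow. ∎

For example, let $D\ne\Theta$ be the set of types who get less than $U(\theta)$ from $m$ whatever the response. Taking $\psi$ with $\psi(D)=0$ shows that $m$ is deterred by a best response to a belief that excludes $D$. Thus stable outcomes pass the intuitive criterion.

## 6 Beyond Regular Games

The assumption that $\{f_t>0\}$ is closed cannot be dropped from Theorem 2. The following example, which uses the cyclic information structure of Kajii and Morris (1997), satisfies all the other assumptions and has no exceptional coordinates.

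**Example 1** Player 4 secretly chooses $N$, $L$ or $R$. He gets 1 from $N$ and 0 otherwise. Nature then draws $k\in\{0,1,\dots\}$ with probability $(1-w)w^k$, where $w=3/4$ after $N$ and $w=7/8$ otherwise. Each player $i\in\{1,2,3\}$ is told only the number $n\in\{k-2,k-1,k\}$ with $n\equiv i \pmod 3$, and chooses $L$ or $R$. If player 4 chose $L$ or $R$, player $i$ gets 1 for matching that choice. If player 4 chose $N$, player $i$ gets 1 for matching the next player in the cycle $1,2,3,1$. All other payoffs are 0.

Let nature's coordinates be the three signals. Compactify each signal set by adding $\infty$, and give $n$ a reference probability proportional to $(n+3)^{-2}$. Nature's density at the triple generated by $k$ is at most a constant times $(k+3)^6(7/8)^k$, and it is 0 at all other triples. It is therefore continuous.

For $\delta\le1/100$, consider the tremble that gives $N$, $L$ and $R$ the probabilities $\delta/5$, $3\delta/5$ and $\delta/5$, and gives each action of the other players probability $\delta/2$. Take any $(1/10)$-equilibrium. Player 4 chooses $L$ and $R$ only involuntarily. So, conditional on his not choosing $N$, the advantage of $L$ over $R$ for a player with any signal is $1/2$. The probability of this event given the signal $n$ tends to 1 as $n\to\infty$. Hence, for all large $n$, a player with signal $n$ never chooses $R$ voluntarily.

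Suppose that this is true for the signal $n+1$. Conditional on $N$, a player with signal $n$ assigns probability at least $(w+w^2)/(1+w+w^2)=21/37$ to the next player having signal $n+1$. Conditional on $N$, his advantage from $L$ is therefore at least

$$2\cdot\frac{21}{37}\cdot\frac{199}{200}-1>\frac1{10},$$

so he too never chooses $R$ voluntarily. By downward induction, players 1, 2 and 3 each choose $L$ with probability $1-\delta/2$ at every finite signal. If $L$ and $R$ are interchanged in the tremble, they each choose $R$ with that probability. As $\delta$ can be arbitrarily small, no outcome is stable.

One question is left open: whether, in games with exceptional coordinates, Theorem 2 holds without the equicontinuity condition. The method of Section 3 does not settle it. When players talk simultaneously, the stable payoffs of the finite games can become dense in an interval as messages are added (Banerjee and Weibull 2000), so their outcomes are not confined to one finite set.
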